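\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corol}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ai}{Ai}
\newcommand{\WF}{\operatorname{WF}_h}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\Cc}{C_c^\infty}
\newcommand{\Pc}{\Psi^{\mathrm{comp}}}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Maximal growth of quasimodes on curved hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a hypersurface with definite second fundamental form in a closed Riemannian manifold. Normalized solutions of $(-h^2\Delta_g-1)u=0$ satisfy $\|u\|_{L^2(H)}=O(h^{-1/6})$. For smooth metrics in every dimension, we give a necessary and sufficient condition on the geodesic flow for $o(h)$ quasimodes to attain this bound. Geodesics must touch $H$ at a positive density of times, and the functions measuring these tangencies must have vanishing Poisson brackets and bounded second brackets along the geodesic. When the condition fails, all eigenfunctions are $o(h^{-1/6})$ in $L^2(H)$. Unlike for sup norms, a single closed geodesic, even a hyperbolic one, can produce maximal growth.
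\end{abstract}
\maketitle

\section{Introduction}

Let $(M,g)$ be a smooth closed Riemannian manifold of dimension $n\geq2$, and put $P:=\frac12(-h^2\Delta_g-1)$. We study sequences $u=u_h$, $h\to0$, with
\begin{equation}\label{e:quasi}
\|u\|_{L^2(M)}=1,\qquad \|Pu\|_{L^2(M)}=o(h),
\end{equation}
and call them \emph{$o(h)$ quasimodes}. Normalized Laplace eigenfunctions are the main example. Throughout, $H\subset M$ is a smooth closed embedded hypersurface which is \emph{curved}, meaning that its second fundamental form is definite. We write $\gamma_Hu:=u|_H$.

The work of Tataru, Burq--G\'erard--Tzvetkov, Hu, and Hassell--Tacy \cite{Tat,BGT,Hu,HT} gives
\begin{equation}\label{e:std}
\|\gamma_Hu\|_{L^2(H)}\leq Ch^{-1/6}\big(\|u\|_{L^2(M)}+h^{-1}\|Pu\|_{L^2(M)}\big),
\end{equation}
and this is sharp on the round sphere. The growth comes from rays tangent to $H$. Following Christianson--Hassell--Toth and Tacy \cite{CHT,T17}, Galkowski \cite{G16} showed that it disappears after applying $(1+h^2\Delta_H)_+^s$ with $s>1/4$, and that the threshold $1/4$ cannot be lowered.

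For sup norms there is a developed theory of when the universal bound is attained, due to Sogge--Zelditch, Sogge--Toth--Zelditch, Galkowski, and Canzani--Galkowski \cite{SZ02,STZ,G19,CG}. Maximal growth requires a point with a positive measure set of recurrent directions. For analytic metrics, Sogge--Zelditch \cite{SZ16} found a condition that is necessary and sufficient in the class \eqref{e:quasi}. For restrictions to a geodesic in a surface, Sogge \cite{So} showed that maximal growth forces the geodesic to be closed.

Improvements of \eqref{e:std} are known in particular geometries. See Bourgain--Rudnick \cite{BR} for flat tori and Park \cite{Pa} for nonpositively curved surfaces. Hezari \cite{He} improves restriction bounds along quantum ergodic sequences. We know of no earlier characterization of the pairs $(M,H)$ for which \eqref{e:std} is sharp.

\subsection{Results}
Let $\varphi_t$ be the Hamiltonian flow of $p=\frac12(|\xi|_g^2-1)$, and let $\G\subset S^*M$ be the glancing set, consisting of the unit covectors tangent to $H$. Let $r$ be the signed distance to $H$, with the sign chosen so that $H_p^2r>0$ on $\G$. On the geodesic through a covector near $\G$, the function $r$ has a unique local minimum at a small time. We denote this minimum value by $\zeta$. Then $\zeta$ is smooth near $\G$ in $T^*M$, and it vanishes exactly on the geodesics that touch $H$.

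We call $t\in\R$ a \emph{tangency} of $\rho\in S^*M$ if $\varphi_t\rho\in\G$. In that case $\zeta_t:=\zeta\circ\varphi_t$ is defined near $\rho$.

\begin{defin}\label{d:coh}
A family of real functions is \emph{$\Lambda$-coherent at $\rho$} if
$$\{a,b\}(\rho)=0,\qquad |\{a,\{b,c\}\}(\rho)|\leq\Lambda$$
for all members $a,b,c$ of the family. A set $S$ of tangencies of $\rho$ is \emph{$\Lambda$-coherent} if $(\zeta_t)_{t\in S}$ is $\Lambda$-coherent at $\rho$.

We say that $H$ is a \emph{recurrent caustic} if there are $\delta>0$ and $\Lambda<\infty$ such that, for arbitrarily large $T$, some $\rho\in S^*M$ has a $\Lambda$-coherent set of at least $\delta T$ tangencies in $[0,T]$.
\end{defin}

\begin{theorem}\label{t:main}
The following are equivalent.
\begin{enumerate}[\rm(i)]
\item There is an $o(h)$ quasimode with $\|\gamma_Hu\|_{L^2(H)}\geq ch^{-1/6}$ for some $c>0$.
\item $\displaystyle\lim_{\e\to0}\limsup_{\lambda\to\infty}\lambda^{-1/6}\big\|\gamma_H1_{[\lambda-\e,\lambda+\e]}(\sqrt{-\Delta_g})\big\|_{L^2(M)\to L^2(H)}>0$.
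\item $H$ is a recurrent caustic.
\end{enumerate}
\end{theorem}

The first bracket has a simple meaning. Let $\nu=\nabla r$, and let $J_s$ be the Jacobi field with $J_s(s)=0$ and $J_s'(s)=\nu$. Since $d\zeta=dr$ on $\G$,
$$\{\zeta_s,\zeta_t\}(\rho)=-\la J_s(t),\nu\ra.$$
On a surface, its vanishing says that the two points of tangency are conjugate.

On a surface we can also remove $\Lambda$. Say that two tangencies $s,t$ of $\rho$ \emph{osculate} if $\zeta_t=O(d(\cdot,\rho)^3)$ on $\{\zeta_s=0\}$. In other words, if we slide the first point of tangency a distance $\sigma$ along $H$, the geodesic misses the second tangency by only $O(\sigma^3)$.

\begin{theorem}\label{t:surf}
Let $n=2$. The conditions of Theorem \ref{t:main} hold if and only if some geodesic has a set of pairwise osculating tangencies of positive density in $[0,\infty)$. If only countably many geodesics have more than one tangency, this geodesic can be taken to be closed.
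\end{theorem}

No positive measure set of directions is needed. If a closed geodesic touches $H$ and its Poincar\'e map has the $2$-jet of the identity, then $H$ is a recurrent caustic, whatever the metric is elsewhere. Stability is not the deciding property either. On a surface, suppose that a hyperbolic closed geodesic touches $H$, and that its unstable manifold has the same $2$-jet as $\{\zeta=0\}$ at the tangency. All returns to that point osculate, so \eqref{e:std} is attained. An elliptic closed geodesic with irrational rotation number, on the other hand, has only coherent sets of bounded size.

For eigenfunctions we obtain the following.

\begin{corol}\label{c:eig}
If $H$ is not a recurrent caustic, then normalized eigenfunctions satisfy
$$\|\gamma_Hu\|_{L^q(H)}=o\big(h^{-\frac{n-1}3+\frac{2n-3}{3q}}\big),\qquad 2\leq q<\tfrac{2n}{n-1}.$$
For any $g$ and $H$, this conclusion holds for the metric $e^{2\phi}g$ when $\phi$ lies in a residual subset of the smooth functions vanishing on a fixed small tube around $H$.
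\end{corol}

\begin{remark}
As in \cite{SZ16}, the implication (iii)$\Rightarrow$(i) produces quasimodes. We do not claim that exact eigenfunctions attain \eqref{e:std} on every recurrent caustic. Our argument also gives no rate in Corollary \ref{c:eig}.
\end{remark}

\subsection{Outline of the proof of Theorem \ref{t:main}}
We first show that a quasimode attaining \eqref{e:std} has a fixed fraction of its mass where $Z:=h^{-2/3}\Op(\zeta)$ is bounded. This uses the decomposition into normal frequency bands from \cite{T17,G16}. Propagating, we find states with the same property for many of the operators $Z_t:=h^{-2/3}\Op(\zeta_t)$ along one geodesic.

These operators are far from commuting, and no single second microlocal calculus contains them all. However, their commutators of length $m$ are $O(h^{m/3-1})$, so in the limit they generate a nilpotent Lie algebra of step three. Nilpotent approximation is familiar from the theory of subelliptic operators \cite{RS,HN}. We use it to show that the limiting projections onto ``$Z_t$ is bounded'' commute exactly. This gives coherent sets of any fixed size, and a counting argument in the space of $2$-jets turns them into coherent sets of size proportional to $T$.

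Conversely, coherence allows us to build one wave packet, with a cubic phase, on which all the $Z_t$ are uniformly bounded. An Airy function computation shows that this packet has a maximal restriction at each tangency. Averaging in time then gives a quasimode.

\subsection{Organization of the paper}
Section \ref{s:prelim} fixes notation and describes $\zeta$. Section \ref{s:bands} relates restriction norms to $Z$, and Section \ref{s:nil} treats several such operators at once. We prove that the condition is necessary in Section \ref{s:nec} and sufficient in Section \ref{s:suff}. Theorem \ref{t:surf} and Corollary \ref{c:eig} are proved in Section \ref{s:app}.

\section{Calculus and geometry near the glancing set}\label{s:prelim}

\subsection{Semiclassical notation}
We use the standard calculus of \cite{Z}. Unlabelled norms are $L^2$ norms or $L^2$ operator norms. Let $\Pc$ be the class of compactly microlocalized pseudodifferential operators, and let $\Op$ be a quantization taking real symbols to self-adjoint operators. Put $U(t):=e^{-itP/h}$ and $\{a,b\}:=\partial_\xi a\cdot\partial_xb-\partial_xa\cdot\partial_\xi b$. For $a,b\in\Cc(T^*M)$ and bounded $t$, modulo $h\Pc$,
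$$\tfrac ih[\Op(a),\Op(b)]\equiv\Op(\{a,b\}),\qquad U(-t)\Op(a)U(t)\equiv\Op(a\circ\varphi_t).$$
A sequence of unit vectors $f_h$ \emph{concentrates at $\rho$} if $\|(\Op(a)-a(\rho))f_h\|\to0$ for all $a\in\Cc$. Equivalently, its defect measure is $\delta_\rho$.

\begin{lemma}\label{l:local}
Let $X=h^{-2/3}\Op(a)$ with $a\in\Cc$ real, and let $A,B\in\Pc$. Then $[A,(X+i)^{-1}]=O(h^{1/3})$. If $\WF(A)\cap\WF(B)=\emptyset$, then $A(X+i)^{-1}B=O(h^\infty)$.

If $f_h$ concentrates at $\rho$, then $(X+i)^{-1}f_h$ depends, modulo $o(1)$, only on the germ of $a$ at $\rho$. It is $o(1)$ if $a(\rho)\neq0$.
\end{lemma}

\begin{proof}
We have $[A,(X+i)^{-1}]=h^{1/3}(X+i)^{-1}A'(X+i)^{-1}$ with $A'\in\Pc$ and $\WF(A')\subset\WF(A)$. This gives the first claim, and iteration gives the second. For the third, write $f_h=Bf_h+o(1)$ with $B$ microsupported close to $\rho$, and apply the resolvent identity and the second claim. For the last, apply $(X+i)^{-1}$ to $h^{2/3}(X+i)f_h=a(\rho)f_h+o(1)$.
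\end{proof}

\subsection{The structure of $\zeta$}
Take Fermi coordinates $(r,y)$ near $H$, with dual variables $(\xi_r,\eta)$. Multiplication by the square root of the volume Jacobian, which is $1$ on $H$, identifies $L^2$ near $H$ with $L^2(dr;L^2(H))$. Then
$$P=\tfrac12(hD_r)^2+Q(r),$$
where $Q(r)$ is a self-adjoint elliptic differential operator on $H$ with principal symbol $q(r,y,\eta)$. The function $\kappa:=-\partial_rq=H_p^2r$ is positive on $\G$, so the flow is transversal to $\{\xi_r=0\}$ there. For small $t_0,\e_0>0$, the set
$$\Omega:=\{\varphi_t\rho\mid \xi_r(\rho)=0,\ d(\rho,\G)<\e_0,\ |t|<t_0\}$$
is therefore a flow box. We take it inside $\{|\xi_r|<1/4\}$. Distinct tangencies of a geodesic are at least $2t_0$ apart.

On $\Omega$, the function $\zeta$ solves $H_p\zeta=0$ with $\zeta=r$ on $\{\xi_r=0\}$. Write $\zeta=r+\xi_rf$. Then $\xi_r+\kappa f+\xi_rH_pf=0$, so $f$ is divisible by $\xi_r$, and
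\begin{equation}\label{e:zeta}
\zeta=r-e\,\xi_r^2,\qquad e\in C^\infty,\qquad e=\frac1{2\kappa}\ \text{ on }\{\xi_r=0\}.
\end{equation}
We extend $\zeta$ from $\Omega$ to a real function in $\Cc(T^*M)$, and put
$$\zeta_t:=\zeta\circ\varphi_t,\qquad Z_t:=h^{-2/3}\Op(\zeta_t),\qquad Z:=Z_0.$$
Suppose that $\rho\in S^*M$, $\varphi_t\rho\in\Omega$ and $\zeta_t(\rho)=0$. Then $\rho$ has a tangency $s$ with $|s-t|<t_0$, and $\zeta_s=\zeta_t$ near $\rho$.

\section{Restriction estimates at scale $h^{2/3}$}\label{s:bands}

Operators microsupported in $\Omega$ are taken to have kernels supported near $H$. Estimate \eqref{e:band} below is a form of Tacy's band estimate \cite{T17}, \cite[Lemma 3.1]{G16}. We include a direct proof for curved $H$.

\begin{lemma}\label{l:bands}
Let $A\in\Pc$ with $\WF(A)\subset\Omega$, and let $\chi\in\Cc(\R;\R)$. For $E\in\R$, put $N:=\|u\|+h^{-1}\|(P-E)Au\|$. Then, uniformly in $E$ and in $h^{1/3}\leq\tilde h\leq1$,
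\begin{align}
\|\gamma_H\chi(hD_r/\tilde h)Au\|&\leq C\tilde hh^{-1/2}N,\label{e:inner}\\
\|\gamma_H\chi(hD_r/\tilde h)Au\|&\leq C\tilde h^{-1/2}N\qquad\text{if }0\notin\supp\chi.\label{e:band}
\end{align}
\end{lemma}

\begin{proof}
We first replace $Q$ by a globally monotone family. Let $\beta(y,\eta)\geq0$ be a cutoff to a small neighborhood of $|\eta|=1$. Let $\theta(r)$ be nondecreasing, with small range, equal to $r$ near $0$ and locally constant for large $|r|$. For small $c>0$, set
$$\tilde q:=\beta(y,\eta)\big(q(\theta(r),y,\eta)+2c\,\theta(r)\big),\qquad \tilde Q(r):=\Op_H(\tilde q(r))-2cr,$$
where $\Op_H$ is a quantization on $H$. Then $\partial_r\tilde q\leq0$. By the sharp G\aa rding inequality, $K(r):=-\tilde Q'(r)\geq c$, and $K$ and $K'$ are uniformly bounded. Since $\Omega$ is small, $\tilde q-2cr=q$ on $\Omega$. Put $\tilde P:=\frac12(hD_r)^2+\tilde Q(r)-E$ and $w:=Au$, and normalize $N=1$. Then $\|w\|+h^{-1}\|\tilde Pw\|\leq C$.

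If $F'\in\Cc(\R)$, Taylor expansion of $\tilde Q$ in the kernel of the commutator gives
\begin{equation}\label{e:comm}
\tfrac ih[\tilde P,F(hD_r/\tilde h)]=\tilde h^{-1}KF'(hD_r/\tilde h)+O(h\tilde h^{-2}).
\end{equation}
Take $F'=\chi^2$ and pair with $w$. Since $[K,\chi(hD_r/\tilde h)]=O(h/\tilde h)$, the function $v:=\chi(hD_r/\tilde h)w$ satisfies
\begin{equation}\label{e:mass}
\|v\|^2\leq C(\tilde h+h/\tilde h)\leq C\tilde h.
\end{equation}
Its frequencies in $r$ are $O(\tilde h/h)$, so $\sup_r\|v(r)\|_{L^2(H)}^2\leq C(\tilde h/h)\|v\|^2$. This is \eqref{e:inner}.

Next, use \eqref{e:comm} with $F=\chi$, and \eqref{e:mass} with $\chi'$ in place of $\chi$. We get
$$\|\tilde Pv\|\leq C(h+h\tilde h^{-1/2}+h^2\tilde h^{-2})\leq Ch\tilde h^{-1/2}.$$
Integrating $\partial_r\operatorname{Re}\la hD_rv,v\ra_{L^2(H)}=-2h^{-1}\operatorname{Im}\la\tilde Pv,v\ra_{L^2(H)}$ therefore gives
$$\sup_r|\operatorname{Re}\la hD_rv(r),v(r)\ra_{L^2(H)}|\leq C.$$
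For \eqref{e:band} we may assume that $\supp\chi\subset[\mu-\e,\mu+\e]$ with $\e<|\mu|$. Bernstein's inequality gives $\sup_r\|(hD_r-\mu\tilde h)v(r)\|\leq\e\tilde h\sup_r\|v(r)\|$. Hence $(|\mu|-\e)\tilde h\sup_r\|v(r)\|^2\leq C$.
\end{proof}

From now on, fix $a,b\in\Cc(\Omega;[0,1])$ with $a=1$ near $\G$ and $b=1$ near $\supp a$. Put $A:=\Op(a)$ and $B:=\Op(b)$. Fix a real $\chi\in\Cc((-2,2))$ equal to $1$ on $[-1,1]$, and write $\chi_R:=\chi(hD_r/(Rh^{1/3}))$ for $R\geq1$. Summing \eqref{e:band} over dyadic values of $\tilde h$ gives, for small $h$,
\begin{equation}\label{e:outer}
\|\gamma_H(1-\chi_R)Au\|\leq CR^{-1/2}h^{-1/6}\big(\|u\|+h^{-1}\|(P-E)u\|\big).
\end{equation}
Over $H$ and away from $\G$, the operator $P$ is microlocally either elliptic or strictly hyperbolic with respect to $r$. The usual elliptic and energy estimates (see \cite{T10}) give
\begin{equation}\label{e:away}
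\|\gamma_H(1-A)u\|\leq C\big(\|u\|+h^{-1}\|Pu\|\big).
\end{equation}
Together, \eqref{e:inner}, \eqref{e:outer} and \eqref{e:away} recover \eqref{e:std}.

\begin{lemma}\label{l:upper}
For each $\e>0$ there is $C_\e$ such that every $o(h)$ quasimode satisfies
$$h^{1/6}\|\gamma_Hu\|\leq\e+C_\e\|(Z+i)^{-1}Bu\|+o(1).$$
\end{lemma}

\begin{proof}
By \eqref{e:outer} and \eqref{e:away}, it is enough to bound $\gamma_H\chi_RAu$ for fixed $R$. Let $w:=(Z+i)^{-1}Bu$, so that $Au=A(Z+i)w+O(h^\infty)$. By \eqref{e:zeta},
$$A(Z+i)=h^{-2/3}rA_1+h^{-2/3}(hD_r)^2A_2+A_3$$
with $A_j\in\Pc$ microsupported in $\supp a$. With $\tilde h=Rh^{1/3}$, we have
$$\gamma_H\chi_R\,r=-i(h/\tilde h)\gamma_H\chi'(hD_r/\tilde h),\qquad \chi_R\,(hD_r)^2=\tilde h^2\tilde\chi(hD_r/\tilde h),$$
where $\tilde\chi(\xi)=\xi^2\chi(\xi)$. So \eqref{e:inner} gives
$$h^{1/6}\|\gamma_H\chi_RAu\|\leq C_R\sum_j\big(\|w\|+h^{-1}\|PA_jw\|\big)+o(1).$$
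Now $h^{-1}\|[P,A_j]w\|\leq C\|w\|$, and
$$A_jPw=A_j(Z+i)^{-1}\big(BPu+[P,B]u-[P,Z]w\big).$$
Here $[P,Z]=-ih^{1/3}\Op(H_p\zeta)+O(h^{4/3})$. Both $[P,B]$ and $\Op(H_p\zeta)$ are microsupported away from $\supp a$. By Lemma \ref{l:local}, $A_jPw=o(h)$.
\end{proof}

\section{Joint microlocalization}\label{s:nil}

The goal of this section is the following lemma. It is essential that $\Lambda$ does not depend on the symbols, since the derivatives of $\zeta_t$ may grow with $t$.

\begin{lemma}\label{l:joint}
Let $\delta>0$, $L\in\mathbb N$ and $N:=\lceil L/\delta\rceil$. There is $\Lambda<\infty$ with the following property. Suppose that $a_1,\dots,a_N\in\Cc(T^*M)$ are real, that $f_h$ concentrates at $\rho$, and that
$$\liminf_{h\to0}\|(h^{-2/3}\Op(a_k)+i)^{-1}f_h\|^2\geq\delta,\qquad1\leq k\leq N.$$
Then some $L$ of the $a_k$ are $\Lambda$-coherent at $\rho$.
\end{lemma}

\subsection{Commuting projections}
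Fix a nonprincipal ultrafilter on $\mathbb N$. Limits in $\ell$ will be taken along it. Let $\K$ be the Hilbert space of bounded sequences $(v_\ell)$ in $L^2(M)$, modulo those tending to zero, with inner product $\lim\la v_\ell,w_\ell\ra$.

In this subsection $X,Y,\dots$ denote sequences of bounded self-adjoint operators, whose norms need not be bounded in $\ell$. Such a sequence is \emph{negligible} if its norms tend to zero. For a real sequence $s=(s_\ell)$, the operator $e^{isX}$ acts unitarily on $\K$. Define
$$\K_X:=\{v\in\K\mid e^{isX}v=v\text{ whenever }\lim s_\ell=0\},$$
and let $\Pi_X$ be the orthogonal projection onto $\K_X$. Adding a negligible sequence to $X$ does not change $\K_X$, and $\K_X\subset\K_{cX}$ for every bounded real sequence $c$. We need four more facts.

\begin{enumerate}[(a)]
\item If a closed subspace is invariant under all $e^{isX}$ with $\lim s_\ell=0$, then its projection commutes with $\Pi_X$. Indeed, this projection commutes with each of these unitaries, so it preserves their common fixed space.
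\item $\|(X+i)^{-1}v\|\leq\|\Pi_Xv\|$. Indeed, the adjoint $(X-i)^{-1}$ is a contraction with range in $\K_X$.
\item If $\beta_\ell\in\R$, $|\beta_\ell|\to\infty$ and $\|(X_\ell-\beta_\ell)v_\ell\|=o(|\beta_\ell|)$, then $v\perp\K_X$. Indeed, $e^{isX}v=-v$ for $s_\ell=\pi/\beta_\ell$.
\item If $v\in\K_X$, then $e^{i\sigma X}v\to v$ as the real number $\sigma$ tends to $0$. Otherwise there are $\e>0$ and $\sigma_m\to0$ such that each set
$$I_m=\{\ell\geq m\mid\|e^{i\sigma_mX_\ell}v_\ell-v_\ell\|>\e\}$$
belongs to the ultrafilter. Let $s_\ell=\sigma_m$ for the largest $m$ with $\ell\in I_m$, and $s_\ell=0$ if there is none. Then $\lim s_\ell=0$ and $e^{isX}v\neq v$.
\end{enumerate}

Say that a pair $X,Y$ has \emph{step $d$} if all its iterated commutators of length greater than $d$ are negligible. For bounded self-adjoint operators and $s\in\R$, the symmetric splitting formula \cite{Su} gives
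$$\|e^{is(X+Y)}-e^{isX/2}e^{isY}e^{isX/2}\|\leq C|s|^3\big(\|[X,[X,Y]]\|+\|[Y,[X,Y]]\|\big)$$
with an absolute constant $C$. Consequently
\begin{equation}\label{e:sum}
\K_X\cap\K_Y\subset\K_{X+Y}\qquad\text{for pairs of step }2.
\end{equation}

\begin{lemma}\label{l:nil}
If $X,Y$ has step $d\leq3$, then $\Pi_X$ and $\Pi_Y$ commute, and $\K_X\cap\K_Y\subset\K_{i[X,Y]}$.
\end{lemma}

\begin{proof}
We use induction on $d$. If $d=1$, then $e^{isX}$ and $e^{is'Y}$ commute on $\K$ for bounded $s,s'$. So (a) applies, and $\K_{i[X,Y]}=\K$.

Let $d\geq2$. Put $Y':=i[X,Y]$ and $Y'':=i[X,Y']$, and let $\mathfrak s$ be the span of $Y,Y',Y''$ with bounded real sequences as coefficients. A nonzero commutator of length $m\geq2$ in $Y,Y',Y''$ has length at least $m+1$ in $X,Y$. So every pair in $\mathfrak s$ has step $d-1\leq2$. By induction the projections $\Pi_V$, $V\in\mathfrak s$, commute. By \eqref{e:sum},
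$$\mathcal E:=\K_Y\cap\K_{Y'}\cap\K_{Y''}=\bigcap_{V\in\mathfrak s}\K_V.$$
Let $\Pi$ be the projection onto $\mathcal E$. For bounded $s$, Taylor's formula shows that conjugation by $e^{isX}$ maps $\mathfrak s$ onto itself modulo negligible sequences, and takes $Y$ to
$$Y_s:=Y+sY'+\tfrac12s^2Y''.$$
Thus $e^{isX}$ preserves $\mathcal E$, and $\Pi$ commutes with $\Pi_X$ by (a).

For three distinct real numbers $\sigma$, the corresponding $Y_\sigma$ span $\mathfrak s$, so the three spaces $\K_{Y_\sigma}$ intersect in $\mathcal E$. The projections
$$\Pi_{Y_\sigma}-\Pi=e^{i\sigma X}(\Pi_Y-\Pi)e^{-i\sigma X}$$
therefore commute, and any three with distinct $\sigma$ have product zero. It follows that, for every finite set of real numbers $\sigma$,
$$\sum_\sigma\|(\Pi_Y-\Pi)e^{-i\sigma X}v\|^2\leq2\|v\|^2.$$
Let $v\in\K_X$, and take many values of $\sigma$ close to $0$. By (d), $(\Pi_Y-\Pi)v=0$. Hence $\Pi_Y\Pi_X=\Pi\,\Pi_X$. This operator is self-adjoint, and its range lies in $\mathcal E\subset\K_{Y'}$.
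\end{proof}

\subsection{Proof of Lemma \ref{l:joint}}
Suppose that for each $\ell\in\mathbb N$ there is a counterexample with $\Lambda=\ell$. For this counterexample put
$$X_k:=h^{-2/3}\Op(a_k),\qquad Y_{jk}:=i[X_j,X_k],\qquad W_{ijk}:=i[X_i,Y_{jk}],$$
and let $\alpha_{jk}:=\{a_j,a_k\}(\rho)$ and $\beta_{ijk}:=\{a_i,\{a_j,a_k\}\}(\rho)$. As $h\to0$ with $\ell$ fixed,
$$h^{1/3}Y_{jk}f_h=\alpha_{jk}f_h+o(1),\qquad W_{ijk}f_h=\beta_{ijk}f_h+o(1),$$
and commutators of length $m$ in the $X_k$ are $O(h^{m/3-1})$. We can therefore choose $h=h_\ell$ so small that:
\begin{itemize}
\item $\|(X_k+i)^{-1}f_h\|^2\geq\delta-1/\ell$ and $\|(W_{ijk}-\beta_{ijk})f_h\|\leq1$;
\item all commutators of length $4\leq m\leq\ell$ have norm at most $1/\ell$;
\item whenever $\alpha_{jk}\neq0$, the number $\beta=h^{-1/3}\alpha_{jk}$ satisfies $|\beta|\geq\ell$ and $\|(Y_{jk}-\beta)f_h\|\leq|\beta|/\ell$.
\end{itemize}
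Regard these objects as sequences in $\ell$, and let $f\in\K$ be the resulting unit vector.

By Lemma \ref{l:nil} the $\Pi_{X_k}$ commute, and by (b) we have $\sum_k\la\Pi_{X_k}f,f\ra\geq\delta N\geq L$. Decomposing $f$ into joint eigenvectors, we find a set $S$ of $L$ indices with
$$v:=\prod_{k\in S}\Pi_{X_k}f\neq0.$$
Apply Lemma \ref{l:nil} to $X_j,X_k$ and then to $X_i,Y_{jk}$. This shows that $v$ lies in $\K_{Y_{jk}}$ and $\K_{W_{ijk}}$ for all $i,j,k\in S$.

For every $\ell$, the family $(a_k)_{k\in S}$ fails to be $\ell$-coherent. Hence there are fixed indices in $S$ such that either $\alpha_{jk}\neq0$ along the ultrafilter, or $|\beta_{ijk}|\to\infty$. By (c), $f$ is orthogonal to $\K_{Y_{jk}}$ or to $\K_{W_{ijk}}$. This contradicts $\la f,v\ra=\|v\|^2>0$. \qed

\section{Necessity of the caustic condition}\label{s:nec}

We first check that (i) and (ii) in Theorem \ref{t:main} are equivalent. A diagonal argument gives (ii)$\Rightarrow$(i). Conversely, let $u$ satisfy \eqref{e:quasi}, and let $u'$ be its spectral component outside $[h^{-1}-\e,h^{-1}+\e]$. Then $\|u'\|+h^{-1}\|Pu'\|=o(1)$, so $\|\gamma_Hu'\|=o(h^{-1/6})$ by \eqref{e:std}. This gives (i)$\Rightarrow$(ii).

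Now assume (i). By Lemma \ref{l:upper} there is $\delta>0$ with $\|(Z+i)^{-1}Bu\|^2\geq4\delta$ for small $h$. Fix a large $T$.

\subsection{Localization to one geodesic}
Let $G_t:=(Z_t+i)^{-1}\Op(b\circ\varphi_t)$. For $0\leq t\leq T$ we have $U(t)u=u+o(1)$, so Egorov's theorem gives
$$\frac1T\int_0^T\|G_tu\|^2dt\geq3\delta$$
for small $h$. Take a finite partition of unity $\sum\psi_\alpha^2=1$ near $S^*M$, with supports of diameter at most $1/j$. By Lemma \ref{l:local},
$$\sum_\alpha\|G_t\Op(\psi_\alpha)u\|^2=\|G_tu\|^2+o(1),\qquad\sum_\alpha\|\Op(\psi_\alpha)u\|^2=1+o(1).$$
Along a subsequence, one of the pieces $\Op(\psi_\alpha)u$ therefore has norm bounded below, and its normalization $f$ satisfies
\begin{equation}\label{e:avg}
\frac1T\int_0^T\|G_tf\|^2dt\geq2\delta.
\end{equation}
The defect measures of $f$ are supported in $S^*M\cap\supp\psi_\alpha$. Letting $j\to\infty$ and taking a diagonal sequence, we obtain unit vectors $f_h$ that satisfy \eqref{e:avg} and concentrate at some $\rho\in S^*M$.

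By Lemma \ref{l:local}, $G_tf_h\to0$ unless $\varphi_t\rho\in\Omega$ and $\zeta_t(\rho)=0$. In that case there is a tangency $s$ with $|s-t|<t_0$, and $\|G_tf_h\|\leq\|(Z_s+i)^{-1}f_h\|+o(1)$. There are at most $T/t_0$ tangencies in $[-t_0,T+t_0]$. Pass to a subsequence along which
$$m_s:=\lim\|(Z_s+i)^{-1}f_h\|^2\in[0,1]$$
exists for each of them. By \eqref{e:avg} and bounded convergence, $\sum_sm_s\geq\delta T/t_0$. Hence the set $I$ of these tangencies with $m_s\geq\delta/2$ satisfies
$$|I|\geq\frac{\delta T}{2t_0}.$$

\subsection{From small coherent sets to large ones}
Let $D$ be the dimension of the space of $2$-jets of functions at $\rho$, and let $L:=D+1$. Apply Lemma \ref{l:joint} with $\delta/2$. It gives $N$ and $\Lambda$, independent of $T$, such that every $N$-element subset of $I$ contains a $\Lambda$-coherent $L$-element subset. By double counting, $I$ has at least $\binom{|I|}L/\binom NL$ such subsets.

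In each of them, the $2$-jets of the functions $\zeta_s$ satisfy a nontrivial linear relation. Mark an element whose coefficient has the largest modulus. Its jet is then a combination of the other $D$ jets, with coefficients in $[-1,1]$. There are $\binom{|I|}D$ possibilities for the set of unmarked elements. So one $\Lambda$-coherent set $S_0$ of size $D$ occurs together with at least
$$\frac{\binom{|I|}L}{\binom NL\binom{|I|}D}=\frac{|I|-D}{L\binom NL}$$
different marked elements. Let $S$ be the set of these marked elements.

The brackets in Definition \ref{d:coh} are multilinear functions of the $2$-jets at $\rho$. Expanding in the jets from $S_0$ shows that $S$ is $D^3\Lambda$-coherent. Also $|S|\geq cT$ for large $T$, with $c>0$ independent of $T$. After a translation in time, this proves (iii). \qed

\section{Construction of quasimodes with maximal growth}\label{s:suff}

Fix $\eta_0>0$ with $\eta_0(2\kappa)^{1/3}\leq1$ on $\G$. The Airy function is positive on $[-2,\infty)$, so
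\begin{equation}\label{e:airypos}
\Ai((2\kappa)^{1/3}x)>0\qquad\text{for }x\geq-2\eta_0.
\end{equation}

\begin{defin}
Unit vectors $v=v_h$ form a \emph{glancing packet of size $R_0$} at $\rho\in\G$ if $\WF(v)=\{\rho\}$ and the following two conditions hold. First,
\begin{equation}\label{e:P1}
\|\Op(\zeta^jc)v\|=O(h^{(2j+k)/3})
\end{equation}
whenever $2j+k\leq3$ and $c\in\Cc$ is $O(d(\cdot,\rho)^k)$. Second,
\begin{equation}\label{e:P2}
\liminf_{h\to0}\la Zv,v\ra\geq-\eta_0,\qquad\limsup_{h\to0}\|Zv\|\leq R_0.
\end{equation}
\end{defin}

We do not control the constants in \eqref{e:P1}. Only $R_0$ will enter the lower bound.

\subsection{One packet for all tangencies}

\begin{lemma}\label{l:packet}
For each $\Lambda$ there is $R_0$ with the following property. If $S$ is a finite $\Lambda$-coherent set of tangencies of $\rho$, then there are unit vectors $f_h$ such that $U(t)f_h$ is a glancing packet of size $R_0$ at $\varphi_t\rho$ for every $t\in S$.
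\end{lemma}

\begin{proof}
Number the functions $\zeta_t$, $t\in S$, as $\zeta^1,\zeta^2,\dots$. Do this so that $d\zeta^1,\dots,d\zeta^m$ form a basis of the span of all the differentials at $\rho$, and have maximal volume among such bases. By Cramer's rule,
$$d\zeta^k=\sum_{l\leq m}c_{kl}\,d\zeta^l,\qquad|c_{kl}|\leq1.$$
These linear forms Poisson commute. So in a chart there are affine symplectic coordinates $(x,\xi)$, centered at $\rho$, with $d\zeta^l=d\xi_l$ for $l\leq m$. Write $x=(x',x'')$ with $x'\in\R^m$. Give $x'$ weight $1/3$, $\xi'$ weight $2/3$, and $x'',\xi''$ weight $1/2$. Then
\begin{equation}\label{e:taylor}
\zeta^k=\sum_{l\leq m}c_{kl}\xi_l+q_k(x')+(\text{terms of weight at least }5/6),
\end{equation}
with $q_k$ a quadratic form.

Let $b_{kij}:=\partial_i\partial_jq_k$. Every $\partial_x\zeta^k$ vanishes at $\rho$, so for $i,j\leq m$,
\begin{equation}\label{e:triple}
\{\zeta^i,\{\zeta^j,\zeta^k\}\}(\rho)=b_{kij}-\sum_{l\leq m}c_{kl}b_{jil}.
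\end{equation}
For $k\leq m$ this gives $|b_{kij}-b_{jik}|\leq\Lambda$. The tensor $(b_{kij})_{i,j,k\leq m}$ is symmetric in its last two indices, so it is within $\Lambda$ of its full symmetrization. Let $\Phi(x')$ be the cubic form whose third derivatives are this symmetrization. By \eqref{e:triple}, for every $k$ the quadratic form
$$\tilde q_k:=q_k-\sum_{l\leq m}c_{kl}\partial_l\Phi$$
has second derivatives bounded by $(m+1)\Lambda$.

Let $g_\e(z):=(\pi\e^2)^{-n/4}e^{-|z|^2/2\e^2}$ and $\psi(z):=e^{-i\Phi(z')}g_\e(z)$. Consider the $L^2$ normalization of $\psi(x'/h^{1/3},x''/h^{1/2})$. We define $f_h$ by applying to it the unitary operator quantizing our affine change of coordinates, transferring the result to $M$ as a half-density with a cutoff, and normalizing. Then $\WF(f_h)=\{\rho\}$. Up to $O(h)$, the action of $\Op(c)$ on $f_h$ corresponds to the action on $\psi$ of the Weyl operator
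$$c^w(h^{1/3}z',h^{1/2}z'',h^{2/3}D_{z'},h^{1/2}D_{z''}).$$
Since $\psi$ is Schwartz, Taylor's formula gives $\|\Op(c)f_h\|=O(h^w)$ if $w\leq1$ and all Taylor monomials of $c$ have weight at least $w$. By \eqref{e:taylor} and Egorov's theorem, \eqref{e:P1} holds for each $U(t)f_h$, $t\in S$.

Likewise, up to $O(h^{1/6})$, the vector $h^{-2/3}\Op(\zeta^k)f_h$ corresponds to
$$e^{-i\Phi}\Big(\sum_{l\leq m}c_{kl}D_{z_l}+\tilde q_k(z')\Big)g_\e.$$
Its norm is at most $C_n(\e^{-1}+\Lambda\e^2)$. As $g_\e$ is real, its inner product with $\psi$ has modulus at most $C_n\Lambda\e^2$. Choosing $\e$ with $C_n\Lambda\e^2\leq\eta_0$ and using Egorov's theorem again gives \eqref{e:P2}.
\end{proof}

\subsection{The restriction of a glancing packet}

\begin{lemma}\label{l:lower}
For each $R_0$ there is $c_0>0$ such that every glancing packet of size $R_0$ satisfies
$$\liminf_{h\to0}h^{1/3}\int_{-t_0}^{t_0}\|\gamma_HU(t)v\|^2dt\geq c_0.$$
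\end{lemma}

\begin{proof}
In this proof $\kappa$ denotes the number $\kappa(\rho)$. It lies in a fixed compact subset of $(0,\infty)$.

\emph{Reduction to a model.} Let $P_0:=\frac12(hD_r)^2-\kappa r+Q(0)$ on $L^2(\R;L^2(H))$. Then $(P-P_0)A=\Op(rc)+O(h)$ for some $c\in\Cc$ with $c(\rho)=0$. Fix $s_0$ and let $|t|\leq s_0h^{1/3}$. Egorov's theorem and Taylor's formula give
$$U(-t)\Op(rc)U(t)=\Op\big(rc+tH_p(rc)+\tfrac12t^2H_p^2(rc)\big)+O(h).$$
Here $H_p(rc)=\xi_rc+rH_pc$, and $H_p^2(rc)$ vanishes at $\rho$. By \eqref{e:zeta}, the bound \eqref{e:P1} also holds with $r$ in place of $\zeta$. So $(P-P_0)AU(t)v=O(h)$. Since $[P,A]U(t)v=O(h^\infty)$, Duhamel's formula yields
\begin{equation}\label{e:duh}
AU(t)v=e^{-itP_0/h}Av+O(h^{1/3}),\qquad|t|\leq s_0h^{1/3}.
\end{equation}

Rescale by $r=h^{2/3}x$ and $t=h^{1/3}s$, and put $\psi(x):=h^{1/3}(Av)(h^{2/3}x)\in L^2(H)$. Then $\|\psi\|\to1$, and $\|D_x\psi\|$ is bounded. The propagator $e^{-itP_0/h}$ becomes the product of a unitary operator on $L^2(H)$ with $e^{is\kappa Y}$, where
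$$Y:=x-\frac{D_x^2}{2\kappa}=e^{-iD_x^3/6\kappa}\,x\,e^{iD_x^3/6\kappa}.$$
The function $\zeta-r+\xi_r^2/2\kappa$ is $O(d(\cdot,\rho)^3)$. Hence $Y\psi$ is the rescaling of $Zv$, up to $o(1)$.

Put $F:=e^{iD_x^3/6\kappa}\psi$ and $d\mu_h:=\|F(x)\|^2_{L^2(H)}dx$. By \eqref{e:P2},
$$\int x\,d\mu_h\geq-\eta_0-o(1),\qquad\int x^2d\mu_h\leq R_0^2+o(1).$$
Cauchy--Schwarz applied to $x+2\eta_0$ gives $\mu_h([-2\eta_0,\infty))\geq\eta_0^2/(R_0+2\eta_0)^2-o(1)$. With Chebyshev's inequality, we find $R_1,c_1>0$, depending only on $R_0$ and $\eta_0$, such that
\begin{equation}\label{e:mu}
\liminf_{h\to0}\mu_h([-2\eta_0,R_1])\geq c_1.
\end{equation}

\emph{The restriction in the model.} We have
$$\Gamma_R(s):=\big(\chi(D_x/R)e^{is\kappa Y}\psi\big)(0)=\int m_R(x)e^{is\kappa x}F(x)\,dx,$$
where, locally uniformly as $R\to\infty$,
$$m_R(x):=\frac1{2\pi}\int\chi(\xi/R)e^{-i\xi^3/6\kappa-ix\xi}d\xi\longrightarrow(2\kappa)^{1/3}\Ai((2\kappa)^{1/3}x).$$
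By Plancherel's theorem, \eqref{e:airypos} and \eqref{e:mu}, there is $c_2=c_2(R_0)>0$ such that, for all large $R$,
$$\liminf_{h\to0}\int_\R\|\Gamma_R(s)\|^2ds=\liminf_{h\to0}\frac{2\pi}\kappa\int|m_R|^2d\mu_h\geq2c_2^2.$$
The group $e^{is\kappa Y}$ translates $D_x$ by $\kappa s$. Therefore
$$\int_{|s|>s_0}\|\Gamma_R(s)\|^2ds\leq CR^2\big\|1_{\{|D_x|\geq\kappa s_0-2R\}}\psi\big\|^2.$$
Since $\|D_x\psi\|$ is bounded, we can choose $s_0$, independent of $h$, so that this is at most $c_2^2$.

\emph{Conclusion.} The map $w\mapsto(\chi(D_x/R)w)(0)$ is bounded from $L^2(\R;L^2(H))$ to $L^2(H)$. So \eqref{e:duh} gives
$$\liminf_{h\to0}h^{1/3}\int_{|t|\leq s_0h^{1/3}}\|\gamma_H\chi_RAU(t)v\|^2dt\geq c_2^2.$$
Take $\phi\in\Cc(\R)$ equal to $1$ near $0$, and apply \eqref{e:outer} to $\int\phi(t)e^{it\tau}U(t)v\,dt$ with $E=h\tau$. Squaring and integrating in $\tau$ gives
$$h^{1/3}\int|\phi(t)|^2\|\gamma_H(1-\chi_R)AU(t)v\|^2dt\leq C/R.$$
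Finally, $\gamma_H(1-A)U(t)v=O(h^\infty)$ for small $t$. Taking $R$ large proves the lemma with $c_0=c_2^2/4$.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{t:main}}
Assume (iii), and take a large $T$ as in Definition \ref{d:coh}. Let $f=f_h$ be given by Lemma \ref{l:packet}. The intervals $(t-t_0,t+t_0)$ around distinct tangencies are disjoint. So for $h$ small, depending on $T$, Lemma \ref{l:lower} gives
$$\int_{-T}^{2T}\|\gamma_HU(t)f\|^2dt\geq\tfrac12c_0\delta Th^{-1/3}.$$
Fix $\phi\in\Cc(\R)$ equal to $1$ on $[-1,2]$, and put $u_\tau:=\int\phi(t/T)e^{it\tau}U(t)f\,dt$. Integration by parts and Plancherel's theorem give
$$\int\Big(\|u_\tau\|^2+\frac{T^2}{h^2}\|(P-h\tau)u_\tau\|^2\Big)d\tau=C_\phi T,\qquad\int\|\gamma_Hu_\tau\|^2d\tau\geq\pi c_0\delta Th^{-1/3}.$$
Since $\WF(f)\subset S^*M$, the range $|h\tau|>1/4$ contributes $O(h^\infty)$. Hence there is $\tau$ with $|h\tau|\leq1/4$, $u_\tau\neq0$, and
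\begin{equation}\label{e:final}
\|\gamma_Hu_\tau\|^2\geq ch^{-1/3}\Big(\|u_\tau\|^2+\frac{T^2}{h^2}\|(P-h\tau)u_\tau\|^2\Big),
\end{equation}
where $c>0$ is independent of $T$.

Let $h':=h(1+2h\tau)^{-1/2}$, which is comparable to $h$. Then $P-h\tau=(1+2h\tau)P'$, where $P'$ is the operator $P$ with parameter $h'$. Comparing \eqref{e:final} with \eqref{e:std} for $P'$, we find $\|P'u_\tau\|\leq Ch'T^{-1}\|u_\tau\|$ for large $T$. Now let $T\to\infty$ and $h\to0$. The functions $u_\tau/\|u_\tau\|$ form an $o(h')$ quasimode, and \eqref{e:final} gives (i). \qed

\section{Applications to surfaces and to generic metrics}\label{s:app}

\subsection{Proof of Theorem \ref{t:surf}}
The functions $\zeta_t$ are homogeneous and flow invariant near $\rho$. So their brackets can be computed on a two-dimensional symplectic transversal to the flow in $S^*M$. Suppose that all first brackets vanish for a set $S$ of tangencies. In suitable Darboux coordinates,
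$$\zeta_t=a_t(\xi+b_tx^2)+O(|x\xi|+\xi^2+|x|^3),\qquad a_t\neq0,\quad t\in S,$$
and
\begin{equation}\label{e:surf}
\{\zeta_{s'},\{\zeta_s,\zeta_t\}\}(\rho)=2a_{s'}a_sa_t(b_t-b_s).
\end{equation}
Thus a set of tangencies is $0$-coherent exactly when its elements osculate pairwise. In particular, the condition of Theorem \ref{t:surf} implies (iii).

Conversely, assume (iii). Consider all pairs $(\rho,S)$, where $S$ is a $\Lambda$-coherent set of tangencies of $\rho$, viewed as a counting measure on $\R$. Tangencies are uniformly separated and coherence is a closed condition, so these pairs form a compact space. It carries the flow $(\rho,S)\mapsto(\varphi_t\rho,S-t)$. Averaging the pairs from Definition \ref{d:coh} over $[0,T]$ and passing to a limit, we get an invariant probability measure under which $S$ has positive intensity. By Birkhoff's theorem, $S$ has positive density in $[0,\infty)$ with positive probability.

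Let $\mathcal N$ be the set of $\rho$ having two tangencies $s,t$ with $\{\zeta_s,\zeta_t\}(\rho)=0$ that do not osculate. For such a pair, $\rho$ is an isolated intersection of the curves $\{\zeta_s=0\}$ and $\{\zeta_t=0\}$ in the transversal. So $\mathcal N$ is a countable union of orbits. A nonperiodic orbit is null for every invariant probability measure. Hence there is a pair $(\rho,S)$, with $S$ of positive density, such that $\rho\notin\mathcal N$ or $\rho$ is periodic. If only countably many geodesics have more than one tangency, the same reasoning gives a periodic $\rho$. When $\rho\notin\mathcal N$, the elements of $S$ osculate pairwise.

It remains to treat periodic $\rho$, say with period $\tau_0$. Infinitely many positive elements of $S$ are congruent modulo $\tau_0$. After translating, assume that $0$ is one of them. The multiples $t$ of $\tau_0$ with $d\zeta_t$ parallel to $d\zeta_0$ form a group $\tau_1\mathbb Z$, $\tau_1>0$. Put $\tau:=2\tau_1$. After one more translation, $S$ contains $0$ and $k\tau$ for infinitely many $k>0$.

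Choose Darboux coordinates with $\zeta_0=\xi$, and write $a=a_\tau$ and $b=b_\tau$. Then $a=a_{\tau_1}^2>0$. The return map for time $\tau$ preserves area, so its differential multiplies $x$ by $1/a$ on $\{\xi=0\}$. This gives $a_{k\tau}=a^k$ and $b_{(k+1)\tau}=b+a^{-3}b_{k\tau}$. By \eqref{e:surf},
$$\{\zeta_0,\{\zeta_0,\zeta_{k\tau}\}\}(\rho)=2b\sum_{j=0}^{k-1}a^{k-3j}.$$
For every $a>0$, the sum tends to infinity with $k$. Coherence therefore forces $b=0$, and all the tangencies in $\tau\mathbb Z$ osculate. \qed

\subsection{Proof of Corollary \ref{c:eig}}
The case $q=2$ follows from Theorem \ref{t:main}. The other exponents follow by H\"older's inequality from the bound $\|\gamma_Hu\|_{L^{2n/(n-1)}(H)}\leq Ch^{-(n-1)/2n}$ for normalized eigenfunctions \cite{Hu,T10}.

For the second statement, fix a tube around $H$ so thin that every geodesic leaves it between any two tangencies. We show that for residual $\phi$, no geodesic of $e^{2\phi}g$ has $2n-1$ tangencies. Then $H$ is not a recurrent caustic.

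Consider a primitive closed geodesic with a tangency, or a segment of a nonclosed geodesic with tangencies $t_1<\dots<t_{2n-1}$. Parametrize nearby geodesics by a transversal at the first tangency, which has dimension $2n-2$. In each case the configuration is defined by $2n-1$ equations in $(\phi,\rho)$. In the first case they say that $\zeta(\rho)=0$ and that $\rho$ is fixed by the Poincar\'e map. In the second they are $\zeta_{t_j}(\rho)=0$.

The geodesic has finitely many self-intersections. So between successive tangencies there is a small ball, outside the tube, which it meets in a single arc. Vary $\phi$ by a function $\psi$ that is supported in this ball and vanishes on the arc. This adds the forcing term $\nabla\psi$ to the Jacobi equation, and $\nabla\psi$ can be any compactly supported normal field along the arc. The later part of the geodesic therefore varies by an arbitrary normal Jacobi field, while the earlier part is unchanged. Since also $d\zeta\neq0$ on the transversal, both systems have surjective differential. In the second case the system is triangular.

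Surjectivity holds, and persists nearby, with $\phi$ restricted to translates of one finite-dimensional space $V$. On each translate the solutions $(\phi,\rho)$ form a manifold of dimension $\dim V-1$, whose projection to that translate is null. So the nearby $\phi$ for which there is a solution $\rho$ in a small compact neighborhood form a closed, nowhere dense set. Countably many such neighborhoods cover all configurations, and the claim follows. \qed

\end{document}
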